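\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{con}{Conjecture}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\title{Classification of integrable homogeneous magnetic flows on spheres and ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a material point on an ellipsoid $\la A^{-1}\gamma,\gamma\ra=1$ in $\R^n$, $n\ge3$, in a constant magnetic field $\kappa\in\mathrm{so}(n)$. For spheres the system is known to be integrable. We prove that it is integrable by means of first integrals polynomial in momenta, in the Liouville or in the noncommutative sense, if and only if $[A,\kappa]=0$ and the matrices $\Id$, $A^{-1}$, $\kappa^2$ are linearly dependent. In all integrable cases we find the dimension of the closure of almost every trajectory. It depends on the arithmetic of the eigenvalues of $\kappa$, and for resonant fields on spheres it is smaller than the dimension of the previously known tori. For $n=3$ the classification holds also for real-analytic first integrals.\footnote{{\sc msc:} 37J35, 37J30, 53D25. {\sc keywords:} magnetic geodesic flows; Liouville integrability; noncommutative integrability; Jacobi and Neumann systems; polynomial first integrals.}
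\end{abstract}

\section{Introduction}

Let a material point in $\R^n$, $n\ge 3$, be subject to the constant magnetic field
\[
\mathbf F=\sum_{i<j}\kappa_{ij}\,d\gamma_i\wedge d\gamma_j,\qquad \kappa=(\kappa_{ij})\in\mathrm{so}(n),
\]
and constrained to the ellipsoid
\[
E=\{\gamma\in\R^n\,\vert\,\la B\gamma,\gamma\ra=1\},\qquad B=A^{-1}.
\]
Here $A$ is any positive definite symmetric matrix. The mass and the charge are absorbed in $\kappa$.

For spheres, Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ1} proved integrability by polynomial first integrals for $n\le6$ and all $\kappa$, found invariant tori of lower dimension when $\kappa$ has multiple eigenvalues, and conjectured integrability for all $n$. The conjecture was proved by Bolsinov, Konyaev, and Matveev \cite{BKM}, through a reduction to the degenerate Neumann system, and independently in \cite{DGJ2}, through a Lax representation. The latter paper also establishes noncommutative integrability. For Hermitian ellipsoids in $\C^{n/2}$ with the standard symplectic form as the field, Deschamps, Maier, and Stalljohann \cite{DMS} found $n/2+1$ commuting first integrals, which gives integrability for $n=4$.

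In this paper we determine all polynomially integrable pairs $(A,\kappa)$, in all dimensions (Theorem \ref{main}). They are given by the condition
\begin{equation}\label{star}
[A,\kappa]=0\quad\text{and}\quad \Id,\ A^{-1},\ \kappa^2\ \text{ are linearly dependent}.
\end{equation}
This includes the spheres with any field and the ellipsoids of \cite{DMS} in any dimension. If $\kappa^2$ is not scalar, the integrable ellipsoids are exactly those of the form $\alpha_1\la\gamma,\gamma\ra+\alpha_2\la\kappa\gamma,\kappa\gamma\ra=1$. Sufficiency of \eqref{star} follows by combining the idea of \cite{BKM} with the classical Jacobi problem \cite{Mo,Jo}. The main work is in the necessity, which we prove for first integrals of any degree with smooth coefficients, even locally on $E$, and for arbitrary coincidences among the semi-axes. The obstructions are two residues along complex geodesics. The use of branching in complex time as an obstruction to integrability goes back to Kozlov \cite{Ko} and Ziglin \cite{Zi}.

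Under \eqref{star} we also obtain noncommutative integrability with tori of the least possible dimension (Theorem \ref{tori}). This improves the result of \cite{DGJ2} already for spheres (Remark \ref{S7}). Finally, we strengthen the non-integrability statement. For distinct semi-axes and $\kappa\ne0$, every polynomial first integral is a polynomial in the energy (Theorem \ref{onlyH}). Non-integrability holds on all but countably many energy levels taken separately (Theorem \ref{levels}). For $n=3$ it holds in the real-analytic class (Theorem \ref{analytic}); for $n\ge4$ we leave this as Conjecture \ref{conj}.

\section{Magnetic flows and polynomial first integrals}

\subsection{Hamiltonian description}

We realize $T^*E\subset\R^{2n}(\gamma,p)$ by the constraints $\la B\gamma,\gamma\ra=1$, $\la B\gamma,p\ra=0$. The equations of motion
\begin{equation}\label{flow}
\dot\gamma=p,\qquad \dot p=\kappa p+\mu B\gamma,\qquad \mu=-\frac{\la Bp,p\ra+\la\kappa p,B\gamma\ra}{\la B\gamma,B\gamma\ra},
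\end{equation}
are Hamiltonian, with $H=\frac12\la p,p\ra$ and the twisted form $\omega=(dp\wedge d\gamma+\mathbf F)\vert_{T^*E}$. Let $\mathrm{pr}$ be the orthogonal projection to $T_\gamma E$ and put $y=p-\frac12\mathrm{pr}(\kappa\gamma)$. Then $\omega=dy\wedge d\gamma$ is canonical and
\begin{equation}\label{split}
H=H_0+K+V,\qquad H_0=\tfrac12\la y,y\ra,\quad K=\tfrac12\la\kappa\gamma,y\ra,\quad V=\tfrac18\vert\mathrm{pr}(\kappa\gamma)\vert^2 .
\end{equation}
The flow of $H_0$ is the geodesic flow. If $[A,\kappa]=0$, then $\kappa\gamma$ is tangent to $E$,
\begin{equation}\label{V}
V=\tfrac12\la C\gamma,\gamma\ra,\qquad C=-\tfrac14\kappa^2,
\end{equation}
and $K$ generates the rotations $\exp(t\kappa/2)$, which preserve $H_0$ and $V$. For spheres this is the starting point of \cite{BKM}.

\subsection{Polynomial first integrals}

By a \emph{polynomial first integral} we mean a first integral that is polynomial in momenta, with arbitrary smooth coefficients. A family $F_1,\dots,F_m$ of such integrals is \emph{complete} if
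\begin{equation}\label{complete}
\Omega=dF_1\wedge\dots\wedge dF_m\not\equiv0,\qquad \Omega\wedge\omega\equiv0 ,
\end{equation}
that is, if its regular level sets are isotropic. Both Liouville and noncommutative integrability \cite{MF,N} provide a complete family.

We extend $\la\cdot,\cdot\ra$ bilinearly to $\C^n$. The system \eqref{flow} and the functions \eqref{split} are holomorphic over the connected complex manifold
\[
E_\C=\{\gamma\in\C^n\,\vert\,\la B\gamma,\gamma\ra=1,\ \la B\gamma,B\gamma\ra\ne0\}\supset E .
\]
The first lemma is the usual prolongation of the Killing equation (see e.g. \cite{KM}).

\begin{lem}\label{cont}
Let $F$ be a first integral of \eqref{flow} of degree at most $k$ in momenta, whose coefficients are smooth germs at a point of $E$ or holomorphic germs at a point of $E_\C$. Then the coefficients are analytic, are determined by their $k$-jets at that point, and can be continued along every path in $E_\C$. In particular, a local polynomial first integral on $E$ extends to $T^*E$.
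\end{lem}

\begin{pf}
In local coordinates $x$ with velocities $\xi$, the equation $\dot F=0$ reads $\xi\cdot\partial_xF=-\ddot x(x,\xi)\cdot\partial_\xi F$. The right-hand side contains no derivatives of the coefficients of $F$. Killing tensors of rank at most $k$ in flat space have degree at most $k$ in $x$. So $\xi\cdot\partial_x$ is injective on polynomials that are homogeneous of degree $k+1$ in $x$ and have degree at most $k$ in $\xi$. Differentiating the equation $k$ times, we therefore express all derivatives of order $k+1$ through the $k$-jet $\jmath$. This gives $d\jmath=\Theta\jmath$, where the matrix one-form $\Theta$ is holomorphic in the whole chart.

In a convex chart, solve this linear system along the rays issuing from the given point. The result is a holomorphic extension of $F$ to the chart, determined by the initial jet. It is a first integral by the identity theorem. Repeating this along a chain of charts gives the continuation. The last claim holds because $E$ is simply connected.
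\end{pf}

Let $F^\circ$ denote the homogeneous part of highest degree in momenta of a polynomial first integral $F$. It is a first integral of the geodesic flow. The next statement is a version of Ziglin's lemma \cite{Zi}. For a related dimension count, see \cite{Ma}.

\begin{lem}\label{ziglin}
If \eqref{flow} has a complete family of polynomial first integrals on $T^*E$, then it has one for which $F_1^\circ,\dots,F_m^\circ$ also satisfy \eqref{complete}.
\end{lem}

\begin{pf}
We first show that functionally dependent polynomial first integrals $G_1,\dots,G_m$ of the geodesic flow are algebraically dependent. Let their degrees be at most $k$. Near a point $z_0$ of maximal rank they are analytic functions of $m-1$ local coordinates. For a polynomial $S$ of degree at most $\nu$, the vanishing of the $2k\nu$-jet of $S(G_1,\dots,G_m)$ at $z_0$ thus imposes $O(\nu^{m-1})$ linear conditions on $\binom{\nu+m}{m}$ unknowns. For large $\nu$ there is a solution $S\ne0$. Since $S(G)$ has degree at most $k\nu$ in momenta, the $k\nu$-jets of its coefficients vanish at the base point of $z_0$. By Lemma \ref{cont}, $S(G)=0$.

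Grade differential forms by the dilations $y\mapsto ty$ and put $\Delta=\sum\deg F_i-\deg\Omega\ge0$. Then $\Delta=0$ exactly when the $F_i^\circ$ are independent. If $\Delta>0$, choose a relation $S(F^\circ_1,\dots,F_m^\circ)=0$ of least degree. We may take $S$ weighted homogeneous, of weight $D$, for the weights $\deg F_i$, and assume $\partial_1S\neq0$. By minimality, $\partial_1S(F^\circ)\not\equiv0$. Replace $F_1$ by $S(F)$, whose degree is less than $D$. This multiplies $\Omega$ by $\partial_1S(F)$, whose degree is exactly $D-\deg F_1$. So \eqref{complete} is preserved and $\Delta$ decreases. Once $\Delta=0$, the highest part of $\Omega\wedge\omega=0$ is the required identity.
\end{pf}

\section{The integrable cases}

In this section we assume \eqref{star}. Let $\R^n=W_1\oplus\dots\oplus W_r$ be the decomposition into the common eigenspaces of $A$ and $\kappa^2$. Write
\[
m_i=\dim W_i,\qquad \kappa^2\vert_{W_i}=-k_i^2\,\Id,\qquad g=r-1,\qquad d=g+\#\{i\,\vert\,m_i\ge2\}.
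\]
Let $\gamma^i,y^i$ be the components of $\gamma,y$ in $W_i$, and let $M_i=\gamma^i\wedge y^i$, $\ell_i=\vert M_i\vert$.

\subsection{First integrals}

By \eqref{V}, the system with the Hamiltonian $N=H_0+V$ is one of two classical ones.
\begin{itemize}
\item If $A$ is scalar, we rescale to $A=\Id$. This is the Neumann system. Put $L=C$, $e=0$, $\sigma=1$.
\item Otherwise $C=\sigma\Id+\sigma'B$ for some $\sigma,\sigma'\in\R$, and $V=\frac\sigma2\la\gamma,\gamma\ra+\frac{\sigma'}2$ on $E$. This is the Jacobi problem. Put $L=A$, $e=1$.
\end{itemize}
In both cases the $W_i$ are the eigenspaces of $L$. We order them by the eigenvalues $a_1<\dots<a_r$. Set $Q_\lambda(\xi,\eta)=\la(\lambda-L)^{-1}\xi,\eta\ra$ and
\begin{equation}\label{Phi}
\Phi_\lambda=\big(Q_\lambda(\gamma,\gamma)+e\big)\big(Q_\lambda(y,y)+\sigma\big)-Q_\lambda(\gamma,y)^2 .
\end{equation}
The functions $\Phi_\lambda$ Poisson commute on $T^*E$. This is classical when $L$ has simple spectrum \cite{Mo} and follows in general by continuity; see \cite{DH,Jo} for the degenerate systems. They are $O(W_i)$-invariant, so they also commute with the components of every $M_i$.

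Put $\chi_1=\prod_{m_i=1}(\lambda-a_i)$, $\chi_2=\prod_{m_i\ge2}(\lambda-a_i)$, $\chi=\chi_1\chi_2$. The coefficient of $(\lambda-a_i)^{-2}$ in $\Phi_\lambda$ is $\ell_i^2$, which vanishes if $m_i=1$. For $e=1$ the constraints give $\Phi_0=0$. Hence
\begin{equation}\label{P}
\Phi_\lambda=\frac{\lambda^eP(\lambda)}{\chi_1\chi_2^2},\qquad P(\lambda)=\sigma\lambda^d+f_1\lambda^{d-1}+\dots+f_d .
\end{equation}
The expansion at $\lambda=\infty$ shows that $f_1=2N+\mathrm{const}$.

Where all $\gamma^i\ne0$, the function $Q_\lambda(\gamma,\gamma)+e$ has one root $\lambda_j$ in each interval $(a_j,a_{j+1})$, $j=1,\dots,g$. These elliptic coordinates and the unit vectors $\gamma^i/\vert\gamma^i\vert$ parametrize this part of $E$, with
\[
\vert\gamma^i\vert^2=a_i^e\prod_j(a_i-\lambda_j)\Big/\chi'(a_i).
\]
Thus $\partial\gamma/\partial\lambda_j=\frac12(\lambda_j-L)^{-1}\gamma$, the momentum conjugate to $\lambda_j$ is $\zeta_j=\frac12Q_{\lambda_j}(\gamma,y)$, and
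\begin{equation}\label{sep}
4\zeta_j^2=-\Phi_{\lambda_j},\qquad \ell_i^2=\lim_{\lambda\to a_i}(\lambda-a_i)^2\Phi_\lambda .
\end{equation}
So the values of $P$ at $d$ distinct points are nonzero multiples of the $\zeta_j^2$ and of the $\ell_i^2$ with $m_i\ge2$. In particular, $f_1,\dots,f_d$ are independent.

\begin{prop}\label{liouville}
Under \eqref{star}, the flow \eqref{flow} is Liouville integrable by means of first integrals of degrees $1$ and $2$ in momenta.
\end{prop}

\begin{pf}
Split each $W_i$ orthogonally into $\kappa$-invariant planes, followed by a line if $m_i$ is odd. Take the angular momentum in each plane and, for each $l\ge2$, the squared norm of the angular momentum in the sum of the first $l$ summands. These $m_i-1$ functions commute. They are the separation constants of polyspherical coordinates on the unit sphere of $W_i$, and at a generic point they determine the momenta on that sphere up to signs.

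Add $f_1,\dots,f_g$. We get $g+\sum(m_i-1)=n-1$ commuting functions, and $K$ and the $\ell_i^2$ are polynomials in them. A polynomial of degree less than $\deg\chi_2=d-g$ is determined by its values at the roots of $\chi_2$. Hence, by \eqref{sep}, the remaining $f_j$ are affine functions of $f_1,\dots,f_g$ and the $\ell_i^2$. It follows that $H=N+K$ is a polynomial in our functions. They also determine the $\zeta_j$ up to signs, so they are independent on a generic cotangent space.
\end{pf}

\subsection{Frequencies}

Suppose $\ell_i\ne0$ whenever $m_i\ge2$, and let $\Pi_i\subset W_i$ be the span of $\gamma^i$ and $y^i$. For $m_i=1$ put $\Pi_i=W_i$. The flows of the $f_j$ preserve the $M_i$. So they preserve $T^*E'$, where $E'=E\cap(\Pi_1\oplus\dots\oplus\Pi_r)$, and define on it a Liouville integrable system with $d$ degrees of freedom and compact levels. Up to isometry, this system does not depend on the $\Pi_i$.

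Call a value of $f=(f_1,\dots,f_d)$ \emph{generic} if it is a regular value on $T^*E'$, the roots of $\lambda^eP(\lambda)$ are simple and different from the $a_i$, and $f_1\ne0$ in the case $\sigma=0$. The values of $f$ are generic on an open subset of $T^*E$ of full measure.

\begin{prop}\label{twist}
On every Liouville torus $\mathbb T\subset T^*E'$ with a generic value of $f$, the Hessian of $N$ with respect to the action variables is nondegenerate.
\end{prop}

For geodesics on an ellipsoid with distinct semi-axes, nondegeneracy almost everywhere is due to Kn\"orrer \cite{Kn}. We need equal semi-axes as well. Counting zeros of differentials on real ovals, as below, is a familiar method in finite-gap theory; cf. \cite{BK}.

\medskip

\begin{pf}
If $g=0$, then $2N=\ell_1^2+\mathrm{const}$ and the claim is clear. Let $g\ge1$.

\emph{The actions.} Consider the compact curve of genus $g$ and the differential
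\[
\Gamma\colon\ w^2=R(\lambda)=-\lambda^eP(\lambda)\chi_1(\lambda),\qquad \theta=\frac{w\,d\lambda}{\chi(\lambda)} .
\]
No $\gamma^i$ vanishes identically on $\mathbb T$, since otherwise $y^i=0$ and $P(a_i)=0$. So we may pick a point of $\mathbb T$ with all $\gamma^i\neq0$. By \eqref{sep}, $4\zeta_j^2=R(\lambda_j)/\chi(\lambda_j)^2$. Also, $R$ changes sign at $a_i$ if $m_i=1$, and $R(a_i)<0$ otherwise. Thus the component $J_j$ of $\{R\ge0\}$ containing $\lambda_j$ lies in $[a_j,a_{j+1}]$.

The ends of $J_1,\dots,J_g$ are $2g$ of the $2g+2$ branch points. Another one is $0$ if $e=1$, and $\infty$ if $e=0$. So the last one is real too, and the closure of $\{R\ge0\}$ in $\R\mathrm P^1$ consists of $g+1$ disjoint arcs $J_0,\dots,J_g$. The ovals $c_0,\dots,c_g$ over them bound one sheet of $\Gamma$. Let $c_{g+1},\dots,c_d$ be small circles, one around a point over each root of $\chi_2$, and put
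\[
I_j=\oint_{c_j}\theta,\qquad j=1,\dots,d .
\]
Up to sign, these are integrals of $\la y,d\gamma\ra$ over cycles of $\mathbb T$. For $j\le g$, let $(\lambda_j,\zeta_j)$ run twice around $c_j$, with the other separated variables fixed; two turns restore the signs of the one-dimensional $\gamma^i$. For $j>g$, rotate the corresponding plane $\Pi_i$, which gives $2\pi\ell_i$.

\emph{Two period maps.} Let $\mathcal P$ be the space of real polynomials of degree less than $d$, and let $\rho$ be a root of $P$. For $T\in\mathcal P$ consider
\[
\eta_T=\frac TP\,\theta=-\frac{\lambda^eT\,d\lambda}{\chi_2w}\qquad\text{and}\qquad \frac{\eta_T}{\lambda-\rho}.
\]
The second form has no residue at the branch point $\rho$, since it is odd in $w$, and we move the contours off that point. We claim that each of these forms has zero periods over $c_1,\dots,c_d$ only if $T=0$.

The periods over $c_{g+1},\dots,c_d$ vanish only if $T=\chi_2\tilde T$ with $\deg\tilde T<g$. For the first form, $\tilde T$ must then have a root inside each of $J_1,\dots,J_g$, so $T=0$. The second form becomes $-\frac{\lambda^e}{\lambda-\rho}\eta$, where $\eta=\tilde Td\lambda/w$ is holomorphic. It has no residues, so its period over $c_0$ vanishes too. On each of the $g$ ovals not containing $\rho$, the function $\lambda^e/(\lambda-\rho)$ is finite. It does not change sign there, because its only zero is an end of an arc. So $\eta$ changes sign on each of these ovals and has at least $2g$ zeros. A nonzero holomorphic differential has only $2g-2$. This proves the claim.

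\emph{The Hessian.} The derivative of $I_j$ when $P$ varies in the direction $T\in\mathcal P$ is $\frac12\oint_{c_j}\eta_T$. By the claim, $f\mapsto I$ is a local diffeomorphism. So our cycles are independent, and $I$ differs from the action variables by an invertible linear map. For a rational function $S$ put
\[
\Lambda(S)=\frac12\sum_{j=1}^d\frac{\partial f_1}{\partial I_j}\oint_{c_j}\frac SP\,\theta .
\]
Differentiating the identity $f_1=f_1(I(f))$ once, we see that $\Lambda(T)$ is the coefficient of $\lambda^{d-1}$ for $T\in\mathcal P$. Differentiating it twice, we see that the Hessian of $f_1(I)$, transported to $\mathcal P$, is the form $\frac12\Lambda(TT'/P)$.

The polynomials $T_\rho=P/(\lambda-\rho)$, together with $P$ if $\sigma=0$, form a basis of $\mathcal P$. For two different elements $T,T'$ of it, $TT'/P$ is a polynomial of degree at most $d-2$. So the Hessian is diagonal in this basis. If $\sigma=0$, then $\Lambda(P)=f_1\ne0$. Suppose that $\Lambda(T_\rho^2/P)=\Lambda(T_\rho/(\lambda-\rho))=0$. Every $T\in\mathcal P$ has the form $cT_\rho+(\lambda-\rho)S$ with $\deg S\le d-2$. Hence $\Lambda(T/(\lambda-\rho))=0$ for all $T\in\mathcal P$. By the claim, all $\partial f_1/\partial I_j$ vanish, which is impossible.
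\end{pf}

\subsection{Invariant tori}

\begin{thm}\label{tori}
Assume \eqref{star} and put
\[
\delta=d+\dim_{\mathbb Q}\mathrm{span}_{\mathbb Q}\{k_i\,\vert\,m_i\ge3\}.
\]
The flow \eqref{flow} is integrable in the noncommutative sense by means of polynomial first integrals, with isotropic tori of dimension $\delta$. Almost every trajectory is dense in its torus, so this dimension cannot be lowered.
\end{thm}

\begin{pf}
For each $i$ with $m_i\ge3$ and $k_i\ne0$, the rotations $\exp(t\kappa\vert_{W_i})$ form a circle. Let $\mathbb S$ be the product of these circles, and let $\mathbb S'$ be the closure of its one-parameter subgroup induced by $\exp(t\kappa/2)$. By Kronecker's theorem, $\dim\mathbb S'=\delta-d$.

Take a point with a generic value of $f$ such that, for these $i$, the plane $\Pi_i$ is not $\kappa$-invariant. Let $\mathbb T$ be its Liouville torus in $T^*E'$. Only finitely many elements of $\mathbb S$ preserve all the $\Pi_i$, and $\mathbb S$ commutes with the flows of the $f_j$. So $\mathbb S'\cdot\mathbb T$ is a $\delta$-dimensional torus, finitely covered by $\mathbb S'\times\mathbb T$. It is an orbit of commuting Hamiltonians, hence isotropic.

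The magnetic flow lifts to a linear flow on $\mathbb S'\times\mathbb T$, dense in the first factor. Its frequency vector on $\mathbb T$ is that of $N$ plus a locally constant vector, which comes from the rotations of the two-dimensional $W_i$. By Proposition \ref{twist}, this frequency vector is a local diffeomorphism as a function of $f$. Thus, for almost all $f$, no nontrivial integer combination of its components lies in the rational span of the $k_i$. For such $f$ the trajectory is dense in $\mathbb S'\cdot\mathbb T$.

Finally, the $f_j$ and the $\mathbb S'$-invariant polynomials in $(M_i)_{m_i\ge3}$ are first integrals of \eqref{flow}. The invariants of a compact linear group are finitely generated and separate orbits. So a generic common level of these integrals is a finite union of tori $\mathbb S'\cdot\mathbb T$.
\end{pf}

\begin{rem}\label{S7}
{\rm On spheres, the tori of \cite{DGJ1,DGJ2} have dimension $d+\#\{i\,\vert\,m_i\ge3,\ k_i\ne0\}$. By Theorem \ref{tori}, this is optimal exactly when these $k_i$ are rationally independent. For example, consider $S^7\subset\C^4$ with the equations $\ddot z_j=-\sqrt{-1}\,\varkappa_j\dot z_j+\mu z_j$, $\varkappa=(1,1,2,2)$. It has the additional cubic first integral
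\[
(z_1\dot z_2-z_2\dot z_1)^2\,\overline{(z_3\dot z_4-z_4\dot z_3)},
\]
and the dimension of the tori drops from $5$ to $4$.}
\end{rem}

\section{Geodesics at infinity and the classification}

Until Theorem \ref{main} we assume that $A$ is not scalar, and $\kappa$ is arbitrary. From now on $Q_\lambda$, $\Phi_\lambda$, $P$, $f_j$ refer to the \emph{geodesic} flow, so that $L=A$, $e=1$, $\sigma=0$. By Theorem \ref{tori} for the zero field, every continuous first integral of that flow is constant on the tori $\mathbb T$. Together with Lemma \ref{cont}, this gives
\begin{equation}\label{central}
\{G,f_j\}=0,\qquad j=1,\dots,d,
\end{equation}
for every polynomial first integral $G$ of the geodesic flow, defined near any point of $E_\C$. We shall use the Joachimsthal integral $\mathcal J$ and the coefficient $Z$ of $\lambda^{-2}$ in $\Phi_\lambda$ at infinity:
\[
\mathcal J=\la B\gamma,B\gamma\ra\la By,y\ra,\qquad Z=\la\gamma,\gamma\ra\la y,y\ra-\la\gamma,y\ra^2+\la Ay,y\ra .
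\]
The function $Z$ is a linear combination of $f_1$ and $f_2$.

Write $\beta=\la Bu,Bu\ra$ and consider the cone and its tangent bundle
\[
\mathcal C=\{u\in\C^n\,\vert\,\la Bu,u\ra=0,\ \beta\ne0\},\qquad T\mathcal C=\{(u,v)\in\mathcal C\times\C^n\,\vert\,\la Bu,v\ra=0\}.
\]
Since $\beta\ne0$, the scalar product identifies $T\mathcal C$ with $T^*\mathcal C$, and the form $du\wedge dv$ is symplectic. For a sphere, $\mathcal C$ would be empty.

\begin{lem}\label{infty}
For $(u,v)$ near any point of $T\mathcal C$ there is a holomorphic family of geodesics of $E_\C$, defined for all complex $t$ with $\vert t\vert$ large, of the form
\begin{equation}\label{laurent}
\gamma(t)=ut+v+\frac{w_1}t+\frac{w_2}{t^2}+\dots
\end{equation}
On these geodesics $\mathcal J=\beta(\la Bv,v\ra-1)$ and
\begin{equation}\label{w}
w_1=-\frac{\mathcal J}{2\beta^2}Bu,\qquad w_2=-\frac{\mathcal J}{6\beta^2}\Big(Bv-\frac{4\la Bu,Bv\ra}{\beta}Bu\Big).
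\end{equation}
The maps $\varphi_t(u,v)=(\gamma(t),\dot\gamma(t))$ are local symplectomorphisms, and
\begin{equation}\label{Zuv}
\Phi_\lambda\circ\varphi_t=Q_\lambda(u,u)\big(Q_\lambda(v,v)+1\big)-Q_\lambda(u,v)^2 .
\end{equation}
\end{lem}

\begin{pf}
Put $c=\beta(\la Bv,v\ra-1)$ and consider the equation
\begin{equation}\label{aux}
\ddot\gamma=-c\,B\gamma/\la B\gamma,B\gamma\ra^2 .
\end{equation}
For $\gamma=ut+v+\xi(t)$, its right-hand side is $t^{-3}$ times a holomorphic function of $u+(v+\xi)/t$. For large $t_1$, integrating it twice from infinity defines a contraction of the unit ball of bounded holomorphic functions $\xi$ on $\vert t\vert>t_1$. The fixed point gives a solution \eqref{laurent}, holomorphic in $(u,v)$. Comparing coefficients gives \eqref{w}, with $c$ in place of $\mathcal J$.

By \eqref{aux}, the function $\la B\dot\gamma,\dot\gamma\ra-c/\la B\gamma,B\gamma\ra$ is constant. It tends to $\la Bu,u\ra=0$, so it vanishes. Hence $\mathcal J=c$, and the second derivative of $\la B\gamma,\gamma\ra$ is zero. Since $\la B\gamma,\gamma\ra$ tends to $\la Bv,v\ra+2\la Bu,w_1\ra=1$, the curve lies in $E_\C$. By \eqref{aux} it is a geodesic.

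The form $\varphi_t^*\omega$ and the function $\Phi_\lambda\circ\varphi_t$ do not depend on $t$. As $t\to\infty$ we have $d\dot\gamma\wedge d\gamma\to du\wedge dv$, $\dot\gamma\to u$, and $\gamma\wedge\dot\gamma\to v\wedge u$. This gives the remaining claims.
\end{pf}

Fix a large $t_0$ and a path in $E_\C$ from a point of $E$ to $\gamma(t_0)$. Continuing along this path and composing with $\varphi_{t_0}$, we regard polynomial first integrals of the geodesic flow as local functions on $T\mathcal C$. For a polynomial $h(\gamma,y)$ define the residue
\[
\mathcal R_h(u,v)=\frac1{2\pi\sqrt{-1}}\oint_{\vert t\vert=t_0}h\circ\varphi_t\,dt .
\]
We have $\mathcal R_K=-\la\kappa u,w_1\ra$. When $[A,\kappa]=0$, we also have $\mathcal R_V=\la Cu,w_2\ra+\la Cv,w_1\ra$. By \eqref{w},
\begin{equation}\label{res}
\mathcal R_K=\frac{\mathcal J}2\,\frac{\la\kappa u,Bu\ra}{\beta^2},\qquad
\mathcal R_V=-\frac{\mathcal J}{3\beta}\,d\psi(v),\qquad \psi(u)=\frac{\la Cu,Bu\ra}{\beta}.
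\end{equation}

\begin{lem}\label{monodromy}
Let $F$ be a polynomial first integral of \eqref{flow} on $T^*E$. Then $\{F^\circ,\mathcal R_K\}$ commutes with $f_1,\dots,f_d$. If $[A,\kappa]=0$, so does $\{F^\circ,\mathcal R_V\}$.
\end{lem}

\begin{pf}
Write $F=F^\circ+F'+F''+\dots$, with terms homogeneous in $y$ of consecutive decreasing degrees. From $\{F,H\}=0$ we get
\[
\{F',H_0\}+\{F^\circ,K\}=0,\qquad \{F'',H_0\}+\{F^\circ,V\}+\{F',K\}=0 .
\]
If $[A,\kappa]=0$, then $K$ and $\{F^\circ,K\}$ are first integrals of the geodesic flow. So $F'$ is an affine function of time along each real geodesic, and it is constant because it is bounded. Thus $F'$ and $\{F',K\}$ are first integrals of the geodesic flow too. For both $h=K$ and $h=V$ we therefore have an equation
\begin{equation}\label{homological}
\{G,H_0\}+\{F^\circ,h\}+G_0=0,
\end{equation}
where $G_0$ is a polynomial first integral of the geodesic flow and $G$ is polynomial in momenta. By Lemma \ref{cont}, all these functions can be continued along every path in $E_\C$.

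Continue them along the loop $\gamma(t)$, $\vert t\vert=t_0$. The functions $F^\circ\circ\varphi_t$ and $G_0\circ\varphi_t$ do not depend on $t$, and $\varphi_{t_0}$ has open image. So the germs $F^\circ$ and $G_0$ return to themselves. By \eqref{homological}, the increment $\hat G$ of $G$ is then a polynomial first integral of the geodesic flow. Pull \eqref{homological} back by the symplectic maps $\varphi_t$ and integrate over the circle. Since $\oint dt=0$, we get
\[
\hat G+2\pi\sqrt{-1}\,\{F^\circ,\mathcal R_h\}=0 .
\]
It remains to apply \eqref{central} to $\hat G$.
\end{pf}

\begin{lem}\label{algebra}
{\rm (i)} If $\{Z,\{Z,\mathcal R_K\}\}=0$ on $T\mathcal C$, then $[A,\kappa]=0$.

{\rm (ii)} If $[A,\kappa]=0$ and $\{Z,\{Z,\mathcal R_V\}\}=0$ on $T\mathcal C$, then $\kappa^2\in\mathrm{span}(\Id,B)$.
\end{lem}

\begin{pf}
Since $\{Z,\mathcal J\}=0$, we may drop the factor $\mathcal J$ in \eqref{res}. Choose an orthonormal basis in which $B=\mathrm{diag}(b_1,\dots,b_n)$ and, in case (ii), also $C=\mathrm{diag}(C_1,\dots,C_n)$.

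Take any three indices for which the $b_i$ are not all equal. Number them $1,2,3$ so that $b_3$ is strictly the largest or strictly the smallest. The submanifold $u_l=v_l=0$, $l>3$, is the fixed set of a symplectic involution preserving $Z$. So the Hamiltonian field of $Z$ is tangent to it, and we can work in $\C^3$.

The closed curve $\tilde u(\vartheta)=(b_1^{-1/2}\cos\vartheta,\ b_2^{-1/2}\sin\vartheta,\ \sqrt{-1}\,b_3^{-1/2})$ satisfies $\la B\tilde u,\tilde u\ra=0$ and
\begin{gather*}
\la\tilde u,\tilde u\ra=\frac{\cos^2\vartheta}{b_1}+\frac{\sin^2\vartheta}{b_2}-\frac1{b_3},\qquad \beta(\tilde u)=b_1\cos^2\vartheta+b_2\sin^2\vartheta-b_3,\\
\la\tilde u,\tilde u\ra\la\tilde u',\tilde u'\ra-\la\tilde u,\tilde u'\ra^2=-\beta(\tilde u)/(b_1b_2b_3).
\end{gather*}
None of these three quantities vanishes, and the first and the third have the same sign $\epsilon=\pm1$. After multiplication by a positive function and a real reparametrization, we get a periodic curve $u(\tau)$ in $\mathcal C$ with $\la u,u\ra=\epsilon$ and $\la u',u'\ra=1$.

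Use the local coordinates $(\varrho,\tau)\mapsto\varrho\,u(\tau)$ on $\mathcal C$, and let $\zeta=\varrho\la v,u'(\tau)\ra$ be the momentum conjugate to $\tau$. By \eqref{Zuv},
\[
Z=\epsilon\zeta^2+\varrho^2\la Au(\tau),u(\tau)\ra .
\]
The flow of $Z$ preserves $\varrho$. At $\varrho=1$ our two functions are, up to constant factors,
\[
\phi_0(\tau)=\la\kappa u,Bu\ra/\beta^2\qquad\text{and}\qquad \phi_1(\tau)\zeta,\quad \phi_1=\beta^{-1}\,d\psi/d\tau .
\]
The coefficient of $\zeta^{l+2}$ in $\{Z,\{Z,\phi_l\zeta^l\}\}$ is $4\phi_l''$. So the hypothesis gives $\phi_l''=0$, and $\phi_l$ is constant by periodicity.

(i) We have $\la\kappa u,Bu\ra=\sum_{i<j\le3}\kappa_{ij}(b_i-b_j)u_iu_j$. The curve and $\beta$ are invariant under the sign changes of $u_1$ and $u_2$. The three monomials transform by the three nontrivial characters of this group. Since $\phi_0$ is constant, all $\kappa_{ij}(b_i-b_j)$ vanish. Every pair with $b_i\ne b_j$ belongs to a triple as above, so $[B,\kappa]=0$.

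(ii) The function $\beta$ has constant sign on the curve and $\psi$ is periodic. Hence $\phi_1=0$, and $\psi$ is a constant $c$. This means that
\[
(C_1-cb_1)\cos^2\vartheta+(C_2-cb_2)\sin^2\vartheta=C_3-cb_3 ,
\]
so the three points $(b_i,C_i)$ lie on a line. Fix two indices with different $b_i$ and vary the third. We find that all points $(b_i,C_i)$ lie on one non-vertical line, that is, $C\in\mathrm{span}(\Id,B)$.
\end{pf}

We are ready for the main result.

\begin{thm}\label{main}
Let $n\ge3$, let $A$ be positive definite, and let $\kappa\in\mathrm{so}(n)$. The following are equivalent.

{\rm (i)} $[A,\kappa]=0$ and the matrices $\Id$, $A^{-1}$, $\kappa^2$ are linearly dependent.

{\rm (ii)} The magnetic flow \eqref{flow} is Liouville integrable on $T^*E$ by means of first integrals of degrees $1$ and $2$ in momenta.

{\rm (iii)} Over some nonempty open subset of $E$, the flow \eqref{flow} has a complete family of polynomial first integrals, commutative or not.
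\end{thm}

\begin{pf}
By Proposition \ref{liouville}, (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). If $A$ is scalar, then (i) holds, so suppose it is not. By Lemmas \ref{cont} and \ref{ziglin}, there are polynomial first integrals $F_1,\dots,F_m$ on $T^*E$ whose highest parts form a complete family.

By \eqref{central}, the Hamiltonian field of $Z$ lies in the common kernel of the $dF_i^\circ$. At a generic point this kernel is isotropic. So it is contained in its skew-orthogonal complement, which is spanned by the Hamiltonian fields of the $F_i^\circ$. Thus
\begin{equation}\label{span}
dZ\wedge dF_1^\circ\wedge\dots\wedge dF_m^\circ=0 .
\end{equation}
By continuation, \eqref{span} and the generic independence of the $F_i^\circ$ hold near every point of $T\mathcal C$. The Jacobi identity and Lemma \ref{monodromy} give
\[
\{F_i^\circ,\{Z,\mathcal R_K\}\}=\{Z,\{F_i^\circ,\mathcal R_K\}\}=0,\qquad i=1,\dots,m .
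\]
By \eqref{span}, $\{Z,\{Z,\mathcal R_K\}\}=0$. Hence $[A,\kappa]=0$ by Lemma \ref{algebra}(i). Now the same argument applies to $\mathcal R_V$, and Lemma \ref{algebra}(ii) completes the proof.
\end{pf}

\begin{rem}
{\rm Spheres are the only ellipsoids that are polynomially integrable for every field. For $n=3$ and $\kappa\ne0$, condition \eqref{star} says that $E$ is a surface of revolution about the direction of the field.}
\end{rem}

\section{Stronger forms of non-integrability}

On a generic ellipsoid, a nonzero field leaves no additional polynomial first integral at all.

\begin{thm}\label{onlyH}
If the semi-axes of $E$ are distinct and $\kappa\ne0$, then every polynomial first integral of \eqref{flow} is a polynomial in $H$.
\end{thm}

\begin{pf}
Here $d=n-1$ and $f_1=2H_0$. Let $F$ be a polynomial first integral. We work near a generic point of $T\mathcal C$. By \eqref{central}, $F^\circ$ is locally a function of $f$. So along a local level set of $f$ we have $dF^\circ=\alpha(dP)$, where $\alpha$ is a constant linear functional on the polynomials of degree less than $d$. Put $\phi=\la\kappa u,Bu\ra/\beta^2$. By Lemma \ref{monodromy}, $\{\phi,F^\circ\}$ is constant on this level.

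Define $\nu_1,\dots,\nu_{n-2}$ by $Q_\lambda(u,u)=f_1\lambda\prod_j(\lambda-\nu_j)/\chi(\lambda)$. Then $u_i^2=f_1a_i\prod_j(a_i-\nu_j)/\chi'(a_i)$. So on the level, $\phi$ is an algebraic function of $\nu$, branched only along $\nu_j=a_i$. This branching realizes all sign changes of the $u_i$. As $[B,\kappa]\ne0$, the function $\phi$ is not constant.

By \eqref{Zuv}, the flow of $\Phi_\lambda$ moves $u$ with the velocity $\pm2(\lambda-A)^{-1}(Q_\lambda(u,u)v-Q_\lambda(u,v)u)$, which is tangent to $\mathcal C$. The resolvent identity then gives
\[
\{Q_\nu(u,u),\Phi_\lambda\}=\pm4\,\frac{Q_\lambda(u,u)Q_\nu(u,v)-Q_\lambda(u,v)Q_\nu(u,u)}{\lambda-\nu}.
\]
We also have $Q_{\nu_j}(u,v)^2=-\Phi_{\nu_j}$. Hence, with nonzero rational functions $r_j(\nu)$,
\[
\{\phi,F^\circ\}=\sum_{j=1}^{n-2}r_j\,\frac{\partial\phi}{\partial\nu_j}\,\sqrt{-\frac{\nu_jP(\nu_j)}{\chi(\nu_j)}}\ \alpha\Big(\prod_{l\ne j}(\lambda-\nu_l)\Big).
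\]
The same computation shows that the polynomials $\{\nu_j,P(\lambda)\}$ are linearly independent, so the $\nu_j$ vary independently on the level.

Continuing $\nu_j$ around a root of $P$ changes the sign of the $j$-th term only. Since the sum is constant, every term vanishes. Take $j$ with $\partial\phi/\partial\nu_j\not\equiv0$. The products $\prod_{l\ne j}(\lambda-\nu_l)$ span the polynomials of degree at most $d-2$, so $\alpha$ vanishes on them. Thus $dF^\circ\wedge dH_0=0$, and $F^\circ=cH_0^l$. Subtract $cH^l$ from $F$ and use induction on the degree.
\end{pf}

A magnetic flow may have first integrals on one energy level only. We call a family of such integrals complete if its level sets are isotropic in some nonempty open subset of the energy level.

\begin{thm}\label{levels}
Suppose that \eqref{star} fails. For all $h>0$ outside a countable set, the flow \eqref{flow} on $\{H=h\}$ has no complete family of polynomial first integrals.
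\end{thm}

\begin{pf}
Up to a constant change of time, the flow on $\{H=h\}$ is generated by $X+\varepsilon Y$ on the unit sphere bundle. Here $\varepsilon=(2h)^{-1/2}$, $X$ is the geodesic field, and $Y$ is a fibrewise infinitesimal rotation. Expand a first integral of degree at most $k$ in fibrewise spherical harmonics, $G=G_0+\dots+G_k$. The field $Y$ preserves their degrees, and $X=X_++X_-$, where $X_\pm$ changes the degree by $\pm1$. In each degree, $X_+$ has injective symbol and hence finite-dimensional kernel (see \cite{DS}). The equations are
\[
X_+G_l=-\varepsilon YG_{l+1}-X_-G_{l+2}.
\]
By downward induction on $l$, all solutions lie in a finite-dimensional space that does not depend on $\varepsilon$.

On that space, $X+\varepsilon Y$ is a matrix pencil. For all but finitely many $\varepsilon$, its kernel consists of values of solutions $G(\varepsilon)$ polynomial in $\varepsilon$. Evaluate such a solution at $\varepsilon=1/\vert p\vert$ and at the point $(\gamma,p/\vert p\vert)$, and multiply it by a large power of $H$. We get a first integral $G'+\vert p\vert G''$ with $G',G''$ polynomial in $p$. Both $G'$ and $G''$ are first integrals, since $\vert p\vert$ is conserved and is not rational in $p$. Taking the union over $k$, we conclude that, outside a countable set of $h$, every polynomial first integral on $\{H=h\}$ is the restriction of one on $T^*E$.

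Choose a maximal independent family of polynomial first integrals on $T^*E$ that contains $H$. By Theorem \ref{main}, its form $\Omega\wedge\omega$ is not identically zero. Being analytic, it is nonzero on a dense subset of all but countably many levels. At such points the kernel of $\Omega$ is tangent to the level, is not isotropic, and is annihilated by the differentials of all polynomial first integrals.
\end{pf}

For surfaces, a different argument, at low energies, removes the restriction to polynomials.

\begin{thm}\label{analytic}
Let $n=3$ and suppose that \eqref{star} fails. Then every first integral of \eqref{flow} that is real-analytic in a connected neighbourhood of the zero section is functionally dependent on $H$.
\end{thm}

\begin{pf}
Write $\kappa p=\vec\kappa\times p$, with $\vec\kappa\ne0$. The density of the field on $E$ is $\mathcal B=\la\vec\kappa,B\gamma\ra/\vert B\gamma\vert$. It vanishes along an ellipse. There the length $b$ of its gradient satisfies
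\[
b^2\vert\xi\vert^4=\vert B\vec\kappa\times\xi\vert^2\la A\xi,\xi\ra,\qquad \xi=B\gamma\perp\vec\kappa .
\]
We have $b>0$, since $B\vec\kappa\notin\vec\kappa^\perp$. If $b$ were constant, both quadratic forms on the right would be multiples of the irreducible form $\vert\xi\vert^2$ on $\vec\kappa^\perp$. Then $B\vec\kappa\parallel\vec\kappa$ and $A$ is scalar on $\vec\kappa^\perp$, which is \eqref{star}. So $b$ is not constant.

Take Fermi coordinates along the ellipse, with the metric $U^2d\tau^2+dx^2$, $U(\tau,0)=1$, and put $p_1=U\dot\tau$, $p_2=\dot x$. With suitable orientations, $\mathcal B=b(\tau)x+O(x^2)$ and the flow is generated by
\[
p_2\partial_x+U^{-1}p_1\partial_\tau+(\mathcal B-U^{-1}U_xp_1)D,\qquad D=p_2\partial_{p_1}-p_1\partial_{p_2}.
\]
Give $\tau,x,p_1,p_2$ the weights $0,1,2,2$. The field is $X_1+X_2+\dots$, where $X_l$ raises the weight by $l$, and
\[
X_1=p_2\partial_x+bxD,\qquad X_2=p_1\partial_\tau+\big(\alpha_1(\tau)x^2+\alpha_2(\tau)p_1\big)D .
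\]
The functions $\tau$, $H$, and $q=p_1-bx^2/2$ are first integrals of $X_1$. Every polynomial in $x,p_1,p_2$ can be written uniquely as $S_0+p_2S_1$, with $S_0,S_1$ polynomial in $x,q,H$. If $X_1$ annihilates it, then $S_0$ and $\big(2H-(q+bx^2/2)^2\big)S_1^2$ do not depend on $x$, and so $S_1=0$.

Let $F=F_k+F_{k+1}+\dots$ be the expansion by weights of a first integral along $x=p_1=p_2=0$. Then $X_1F_k=0$, so $F_k=S(\tau,q,H)$ is polynomial in $q$ and $H$. Integrate $X_1F_{k+1}+X_2F_k=0$ over the closed orbit of $X_1$ with $2H=1$ and $-1<q<1$. The term $(\alpha_1x^2+\alpha_2p_1)p_2S_q$ contributes nothing, because $p_2dt=dx$ and $p_1$ is a function of $x$. Using $bx^2/2=p_1-q$ and integrating in $s=p_1$, we obtain
\[
S_\tau T_1=\frac{b'}bS_qT_2,\qquad T_1=\int_q^1\frac{s\,ds}{\sqrt{(1-s^2)(s-q)}},\quad T_2=\int_q^1\frac{s\sqrt{s-q}\,ds}{\sqrt{1-s^2}} .
\]
As $q\to-1$, the integral $T_1$ diverges logarithmically, while $T_2\to\int_{-1}^1s(1-s)^{-1/2}ds>0$. So $T_1/T_2$ is not rational in $q$. Hence $S_\tau=b'S_q=0$ for $2H=1$, and identically by weighted homogeneity. Since $b'\not\equiv0$, we get $F_k=cH^l$.

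Subtract this term and repeat. The expansion of $F$ is a power series in $H$, so $dF\wedge dH$ vanishes to infinite order along the ellipse. Being analytic, it vanishes identically.
\end{pf}

Our argument for $n\ge4$ uses polynomial dependence on momenta in an essential way, through Lemmas \ref{cont} and \ref{ziglin}. Theorem \ref{analytic} suggests the following statement, which we have not proved.

\begin{con}\label{conj}
For every $n\ge4$, condition \eqref{star} is necessary for the existence of a complete family of real-analytic first integrals of \eqref{flow} on $T^*E$.
\end{con}

\end{document}
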